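\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{geometry,amsmath,amssymb,mathrsfs,microtype}
\usepackage[hidelinks]{hyperref}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\Alt}{\operatorname{Alt}}
\newenvironment{proof}{\noindent\textbf{Proof\ }}{\hspace*{\fill}$\Box$\medskip}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{theorem}{Theorem}
\title{Parahoric Whittaker Functions from the Bernstein Relation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Karameris gave a formula on every Bruhat cell for the parahoric-fixed
Whittaker function of a generic Iwahori-spherical representation of
$\GL_n(F)$, assuming that certain auxiliary principal series are
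irreducible. We give a short proof that uses the Iwahori factorization
and the Bernstein relation in place of Whittaker integrals and
intertwining operators. The auxiliary assumption is not needed, so the
formula holds for every irreducible generic Iwahori-spherical
representation. The blockwise Casselman--Shalika formula for parahoric
Hecke eigenfunctions follows as well, and extends to all cells.
\end{abstract}

\section{Introduction and Notation}

The Whittaker function of a spherical vector was determined by Shintani
and Casselman--Shalika \cite{shint,cs}, and that of the Iwahori-fixed
Steinberg vector by Baruch and Karameris \cite{bar-kar}. The main theorem
of \cite{kar}, its General Bruhat Cell Formula (Theorem~2 there),
interpolates between these two cases. Its proof passes to an opposite
induced model by Rodier's heredity theorem and a chain of regularized
intertwining operators. It then imports the Iwahori formulas of
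Brubaker--Buciumas--Bump--Gustafsson \cite{bbbg} and sums them with an
identity of Chinta--Gunnells--Pusk\'as \cite{cgp}. We give a proof that
needs none of these.

A translate $\varphi$ of the Whittaker functional transforms by the sign
character of the finite Hecke algebra. Lemma~\ref{lem:values} expresses
each Whittaker value as $\varphi$ applied to a single Hecke translate of
the vector. The Demazure--Whittaker operators and the block symmetrizer
then come directly from the Bernstein relation. This gives the formula
for any parahoric eigenvector in any smooth representation
(Theorem~\ref{thm:eigen}). Proposition~\ref{prop:line} computes the
eigenvalue on the fixed line of a product of Steinberg representations.
Together they prove Theorem~\ref{thm:main}, which is
\cite[Theorem~2]{kar} with one hypothesis removed. The diagonal formula
\cite[Theorem~1]{kar} is recovered in Corollary~\ref{cor:diag}. We do not
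revisit the Rankin--Selberg applications in \cite{kar}.

The link between Whittaker models and the sign character is due to
Barbasch--Moy \cite{bm}, Arkhipov--Bezrukavnikov \cite{ab} and
Chan--Savin \cite{chan-savin}. Lemma~\ref{lem:values} is an elementary
counterpart of the descriptions of the Iwahori--Whittaker module in the
last two papers. Demazure operators were brought to Whittaker functions
by Brubaker--Bump--Licata \cite{bbl}, and Brubaker--Bump--Friedberg
\cite{bbf} obtained the Weyl symmetrizer from the sign-induced module.
The closest arguments to ours are the Hecke-algebraic proofs of the
spherical formula by Gurevich--Karasiewicz \cite{gk} and Luo \cite{luo}.
Our contribution is to carry this approach to all cells and all standard
parahorics. The support lemma and the double-coset count in
Proposition~\ref{prop:line} follow \cite{kar} and are proved again here;
for the count, see also \cite{wang}.

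\medskip
Let $F$ be a non-archimedean local field with integers $\mathcal O$,
prime $\mathfrak p=\varpi\mathcal O$, residue cardinality $q$ and
absolute value $\nu$. In $G=\GL_n(F)$, let $B=TN$ be the upper triangular
Borel subgroup, $\delta$ its modulus, $N^-$ the lower unipotent subgroup,
and $J$ the upper triangular Iwahori subgroup. Induction is normalized.
The Weyl group $\mathbf W=S_n$ consists of the permutation matrices, with
simple reflections $s_i$ and longest element $w_0$. For $f\in\mathbb Z^n$
put $d_f=\operatorname{diag}(\varpi^{f_1},\ldots,\varpi^{f_n})$, and call
$f$ dominant if $f_1\geq\cdots\geq f_n$. Set $\rho=(n-1,\ldots,1,0)$.
The group $G$ is the union of the cells $Nd_fwJ$, and the root elements
$x_{i,j}(t)=I+te_{i,j}$ satisfy
\begin{equation}\label{eq:conj}
(d_fw)^{-1}x_{i,j}(t)\,d_fw
=x_{w^{-1}(i),w^{-1}(j)}(\varpi^{f_j-f_i}t).
\end{equation}
Fix a character $\psi_F$ of $F$ that is trivial on $\mathcal O$ but not
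on $\mathfrak p^{-1}$, and put $\psi(n)=\psi_F(\sum_in_{i,i+1})$ on $N$.

Let $\mu=(\mu_1,\ldots,\mu_t)$ be an ordered composition of $n$, with
partial sums $m_b$ and blocks $C_b=\{m_{b-1}+1,\ldots,m_b\}$. Write
$b(i)$ for the index of the block containing $i$. The parahoric $K_\mu$
consists of the $k\in\GL_n(\mathcal O)$ with $k_{ij}\in\mathfrak p$
whenever $b(i)>b(j)$, and $W_\mu=\mathbf W\cap K_\mu$. Put
$\varepsilon_i(w)=1$ if $b(w^{-1}(i))>b(w^{-1}(i+1))$ and
$\varepsilon_i(w)=0$ otherwise, and define
$$
\mathcal C_w^\mu=\{f\in\mathbb Z^n:
f_i-f_{i+1}\geq-\varepsilon_i(w)\text{ for }1\leq i<n\}.
$$
In \cite{kar} this condition is written $d_f\in T_w^+$. The cone for
$\mu=(1,\ldots,1)$ is denoted $\mathcal C_w$; it contains every
$\mathcal C_w^\mu$.

Let $\mathcal R=\mathbb C[z_1^{\pm1},\ldots,z_n^{\pm1}]$, with
$wz_i=z_{w(i)}$, and put $r_i=z_{i+1}/z_i$. The Demazure--Whittaker
operator on $\mathcal R$ and its inverse are
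\begin{equation}\label{eq:dem}
\mathscr D_iH=\frac{(1-q^{-1})H-(1-q^{-1}r_i)s_iH}{r_i^{-1}-1},
\qquad
\mathscr D_i^{-1}H=-r_is_iH+(q-1)\frac{H-r_is_iH}{1-r_i}.
\end{equation}
Indeed, both are linear over the $s_i$-invariant rational functions, and
on the basis $z_{i+1},\,q-r_i$ their eigenvalues are $-1,q^{-1}$ and
$-1,q$. For any reduced word $w=s_{i_1}\cdots s_{i_l}$ put
$\mathscr D_w^{-1}=\mathscr D_{i_l}^{-1}\cdots\mathscr D_{i_1}^{-1}$.
Finally, let $\Alt=\sum_{y\in W_\mu}(-1)^{\ell(y)}y$, and let
$\Delta_\mu$ be the product of $1-z_j/z_i$ over the pairs $i<j$ in a
common block. Vandermonde's identity reads
$\Alt(\mathbf z^\rho)=\mathbf z^\rho\Delta_\mu$, so the block symmetrizer
is
\begin{equation}\label{eq:sym}
\mathcal P_\mu H=\sum_{y\in W_\mu}y\left(\frac H{\Delta_\mu}\right)
=\frac{\Alt(\mathbf z^\rho H)}{\Alt(\mathbf z^\rho)}\in\mathcal R^{W_\mu}.
\end{equation}

\section{Auxiliary Hecke Identities}

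Give $J$ volume $1$, and put $T_g=\mathbf 1_{JgJ}$ and $T_i=T_{s_i}$.
We use the following standard facts about $\mathcal H(G,J)$; see
\cite{im}, \cite[Proposition~3.6]{lusztig} and
\cite[Remark~1.7.2 and (1.15.2)]{hkp}. One has $(T_i-q)(T_i+1)=0$, and
$T_w=T_{i_1}\cdots T_{i_l}$ for a reduced word. The volume of $JwJ$ is
$q^{\ell(w)}$, and that of $Jd_hJ$ is $\delta(d_h)^{-1}$ for dominant
$h$. The ring $\mathcal R$ embeds in $\mathcal H(G,J)$ with
$\mathbf z^h=\delta^{1/2}(d_h)T_{d_h}$ for dominant $h$, and the
Bernstein relation holds:
\begin{equation}\label{eq:bern}
HT_i-T_i(s_iH)=T_iH-(s_iH)T_i=(q-1)\frac{H-s_iH}{1-r_i}
\qquad(H\in\mathcal R).
\end{equation}

Let $V$ be a smooth representation of $G$ and $u\in V^J$. The vector
$(T_i+1)u$ is fixed by the parahoric $J\cup Js_iJ$, and $u$ is
$K_\mu$-fixed exactly when $T_iu=qu$ for all $s_i\in W_\mu$. By
\eqref{eq:bern}, an $s_i$-invariant $H$ commutes with $T_i$. Hence
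$\mathcal R^{W_\mu}$ preserves $V^{K_\mu}$.

All integrals below are taken with probability Haar measures. Put
$$
A_gu=\int_Jjgu\,dj=\operatorname{vol}(JgJ)^{-1}T_gu.
$$
For suitable $g$, half of the Iwahori subgroup suffices in this average.

\begin{lemma}\label{lem:average}
Let $\{U,U'\}=\{N(\mathcal O),N^-(\mathfrak p)\}$, and let $y$ be a
monomial matrix with $y^{-1}U'y\subseteq J$. Then
$A_yu=\int_Unyu\,dn$ for $u\in V^J$. If moreover $gUg^{-1}\subseteq J$,
then $A_gA_y=A_{gy}$.
\end{lemma}

\begin{proof}
The first claim holds because $J=U\,T(\mathcal O)\,U'$ and
$T(\mathcal O)U'$ fixes $yu$. For the second,
$A_gA_yu=\int_J\int_Uj(gng^{-1})gyu\,dn\,dj=A_{gy}u$.
\end{proof}

Let $h$ be dominant. By \eqref{eq:conj}, the lemma applies with
$U=N(\mathcal O)$ to $y=d_hw$ and to $y=w$. Since
$d_hUd_h^{-1}\subseteq J$, it gives $A_{d_hw}=A_{d_h}A_w$. Thus
\begin{equation}\label{eq:dominant}
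\int_{N(\mathcal O)}nd_hwu\,dn=A_{d_hw}u
=\delta^{1/2}(d_h)\,q^{-\ell(w)}\,\mathbf z^hT_wu.
\end{equation}

\section{Support and Values on Every Cell}

Fix a linear form $\Lambda$ on $V$ with $\Lambda(nu)=\psi(n)\Lambda(u)$
for $n\in N$.

\begin{lemma}\label{lem:support}
If $u\in V^{K_\mu}$ and $f\notin\mathcal C_w^\mu$, then
$\Lambda(d_fwu)=0$.
\end{lemma}

\begin{proof}
Choose $i$ with $f_{i+1}-f_i\geq1+\varepsilon_i(w)$, and
$a\in\mathfrak p^{-1}$ with $\psi_F(a)\neq1$. By \eqref{eq:conj},
$(d_fw)^{-1}x_{i,i+1}(a)d_fw\in K_\mu$. So $x_{i,i+1}(a)$ fixes $d_fwu$,
and $\Lambda(d_fwu)=\psi_F(a)\Lambda(d_fwu)$.
\end{proof}

Define a linear form on $V^J$ by
$$
\varphi(u)=c\,\Lambda(g_0u),\qquad
g_0=d_{-\rho}w_0,\qquad c=(-q)^{\ell(w_0)}\delta^{1/2}(d_\rho).
$$
The next lemma is the main step. It recovers all the remaining values
from $\varphi$.

\begin{lemma}\label{lem:values}
Let $u\in V^J$. Then $\varphi(T_iu)=-\varphi(u)$ for every $i$, and for
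$f\in\mathcal C_w$,
$$
\boxed{\Lambda(d_fwu)=\delta^{1/2}(d_f)\,q^{-\ell(w)}\,
\varphi(\mathbf z^{f+\rho}T_wu).}
$$
In particular, $\Lambda(u)=\varphi(\mathbf z^\rho u)$.
\end{lemma}

\begin{proof}
For the parahoric $J\cup Js_iJ$ one has $\varepsilon_{n-i}(w_0)=0$, so
$-\rho$ lies outside its cone at $w_0$. Lemma~\ref{lem:support} therefore
gives $\varphi((T_i+1)u)=0$.

Put $h=f+\rho$ and $y=w_0d_hw$, so that $d_fw=g_0y$. The condition
$f\in\mathcal C_w$ says that $h$ is dominant and that
$w^{-1}(i)>w^{-1}(i+1)$ whenever $h_i=h_{i+1}$. So for $i<j$, either
$h_i>h_j$, or $h_i=h_j$ and $w^{-1}(j)<w^{-1}(i)$. In both cases
\eqref{eq:conj} gives $(d_hw)^{-1}x_{j,i}(\mathcal O)d_hw\subseteq J$.
Hence $y^{-1}N(\mathcal O)y\subseteq J$, and Lemma~\ref{lem:average}
applies to $y$ with $U=N^-(\mathfrak p)$.

The group $g_0Ug_0^{-1}=d_{-\rho}N(\mathfrak p)d_\rho\subseteq N$ has
integral superdiagonal entries, so $\psi$ is trivial on it. Therefore
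$$
\varphi(A_yu)=c\int_U\Lambda(g_0nyu)\,dn=c\,\Lambda(d_fwu).
$$
Also $w_0Uw_0^{-1}\subseteq J$, so $A_{w_0}A_y=A_{d_hw}$. The first claim
gives $\varphi\circ A_{w_0}=(-q)^{-\ell(w_0)}\varphi$, and consequently
$$
\varphi(A_{d_hw}u)=(-q)^{-\ell(w_0)}\varphi(A_yu)
=\delta^{1/2}(d_\rho)\,\Lambda(d_fwu).
$$
Substituting \eqref{eq:dominant} on the left proves the formula.
\end{proof}

The sign property now produces both operators in the final formula.

\begin{lemma}\label{lem:operators}
For $H\in\mathcal R$,
$$
\begin{aligned}
\varphi(\mathbf z^\rho H\,T_iu)
&=\varphi\bigl(\mathbf z^\rho(\mathscr D_i^{-1}H)u\bigr)&&(u\in V^J),\\
\varphi(\mathbf z^\rho Hu)
&=\varphi\bigl(\mathbf z^\rho(\mathcal P_\mu H)u\bigr)&&(u\in V^{K_\mu}).
\end{aligned}
$$
\end{lemma}

\begin{proof}
Since $s_i\mathbf z^\rho=r_i\mathbf z^\rho$, relation \eqref{eq:bern}
gives
$$
\mathbf z^\rho H\,T_i=T_i\,\mathbf z^\rho r_i(s_iH)
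+(q-1)\,\mathbf z^\rho\,\frac{H-r_is_iH}{1-r_i}.
$$
Under $\varphi$ the leading $T_i$ on the right becomes $-1$. Comparison
with \eqref{eq:dem} proves the first identity.

Let $u\in V^{K_\mu}$, $s_i\in W_\mu$ and $Q\in\mathcal R$. As $Q+s_iQ$
commutes with $T_i$, the vector $u'=(Q+s_iQ)u$ satisfies $T_iu'=qu'$.
Thus $q\varphi(u')=-\varphi(u')$, so $\varphi((s_iQ)u)=-\varphi(Qu)$. It
follows that $\varphi(Qu)=|W_\mu|^{-1}\varphi((\Alt Q)u)$. By
\eqref{eq:sym}, $\mathbf z^\rho H$ and $\mathbf z^\rho\mathcal P_\mu H$
have the same alternation, which proves the second identity.
\end{proof}

\begin{theorem}[Parahoric eigenvectors]\label{thm:eigen}
Let $u\in V^{K_\mu}$ and $\mathbf z_0\in(\mathbb C^\times)^n$ satisfy
$Hu=H(\mathbf z_0)u$ for all $H\in\mathcal R^{W_\mu}$. Put
$W(g)=\Lambda(gu)$. For $f\in\mathbb Z^n$ and $w\in\mathbf W$,
\begin{equation}\label{eq:main}
W(d_fw)=
\begin{cases}
W(1)\,\delta^{1/2}(d_f)\,q^{-\ell(w)}
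\bigl(\mathcal P_\mu\mathscr D_w^{-1}\mathbf z^f\bigr)(\mathbf z_0),
&f\in\mathcal C_w^\mu,\\[2pt]
0,&f\notin\mathcal C_w^\mu.
\end{cases}
\end{equation}
In particular, $W(1)\neq0$ unless $W$ vanishes identically.
\end{theorem}

\begin{proof}
The second case is Lemma~\ref{lem:support}. In the first case
$f\in\mathcal C_w$, so Lemma~\ref{lem:values} applies. Remove the factors
of $T_w=T_{i_1}\cdots T_{i_l}$ from left to right by
Lemma~\ref{lem:operators}, and then symmetrize:
$$
\varphi(\mathbf z^{f+\rho}T_wu)
=\varphi\bigl(\mathbf z^\rho(\mathscr D_w^{-1}\mathbf z^f)u\bigr)
=\varphi\bigl(\mathbf z^\rho
(\mathcal P_\mu\mathscr D_w^{-1}\mathbf z^f)u\bigr)
=\bigl(\mathcal P_\mu\mathscr D_w^{-1}\mathbf z^f\bigr)(\mathbf z_0)\,
\varphi(\mathbf z^\rho u).
$$
The last factor is $W(1)$. The final assertion holds because the cells
$Nd_fwJ$ cover $G$.
\end{proof}

\section{Representation-theoretic realization}

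\subsection{The fixed line and its Whittaker function}

For an unramified character $\chi$, realize $\St_m(\chi)$ as the
irreducible subrepresentation of
$\Ind(\chi\nu^{(m-1)/2},\ldots,\chi\nu^{-(m-1)/2})$. Its Iwahori-fixed
space is a line, spanned by the section with value $(-q)^{-\ell(w)}$ at
each $w\in S_m$; see \cite{borel} and \cite[Section~3]{kar-bar}. No
$s_i$ fixes this section, so no larger standard parahoric fixes a nonzero
vector of $\St_m(\chi)$.

For $1\leq a\leq r=\max_b\mu_b$, put
$$
k_a(b)=\#\{b'\leq b:\mu_{b'}\geq a\},\qquad\lambda_a=k_a(t).
$$
Let $P_\lambda$ be the standard parabolic subgroup of type $\lambda$,
with partial sums $l_a$ and blocks $I_a=\{l_{a-1}+1,\ldots,l_a\}$. For
unramified characters $\chi_1,\ldots,\chi_r$, define
\begin{equation}\label{eq:data}
\begin{aligned}
\pi_{\lambda,\chi}&=\Ind_{P_\lambda}^G
\bigl(\St_{\lambda_1}(\chi_1)\otimes\cdots\otimes
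\St_{\lambda_r}(\chi_r)\bigr),\\
(\mathbf z_0)_{m_{b-1}+a}&=\chi_a(\varpi)\,q^{k_a(b)-(\lambda_a+1)/2}
\qquad(1\leq a\leq\mu_b).
\end{aligned}
\end{equation}
When $\mu$ is decreasing, $\mu=\lambda^t$ and $k_a(b)=b$ for
$a\leq\mu_b$. These are then the data of \cite[Theorem~2]{kar}.

\begin{proposition}\label{prop:line}
The space $\pi_{\lambda,\chi}^{K_\mu}$ is a line, on which
$H\in\mathcal R^{W_\mu}$ acts by $H(\mathbf z_0)$.
\end{proposition}

\begin{proof}
Write $G=\bigsqcup_yP_\lambda yK_\mu$, where $y$ runs over the
minimal-length representatives of $W_\lambda\backslash\mathbf W/W_\mu$.
These correspond, through $n_{ab}=|I_a\cap y(C_b)|$, to the nonnegative
integer matrices with row sums $\lambda$ and column sums $\mu$. Since
$y^{-1}$ increases on each $I_a$, the Levi projection of
$P_\lambda\cap yK_\mu y^{-1}$ is the product of the standard parahorics
of types $(n_{a1},\ldots,n_{at})$. Hence the $K_\mu$-fixed sections
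supported on $P_\lambda yK_\mu$ form a line if every $n_{ab}\leq1$, and
vanish otherwise.

Exactly one matrix has all $n_{ab}\leq1$. Its first row has sum
$\lambda_1=t$, so consists of ones. Deleting this row and the exhausted
columns, we find by induction that $n_{ab}=1$ precisely when
$a\leq\mu_b$. The corresponding minimal representative is
$$
x(m_{b-1}+a)=l_{a-1}+k_a(b).
$$
Thus the fixed space is a line $\mathbb Cu$, and $u$ is supported on
$P_\lambda xK_\mu$.

By induction in stages, $\pi_{\lambda,\chi}\subseteq\Ind_B^G(\xi)$, where
$\xi_{l_{a-1}+k}=\chi_a\nu^{(\lambda_a+1)/2-k}$. The point
$\zeta=(\xi_i(\varpi))_i$ satisfies $\zeta_{x(j)}=(\mathbf z_0)_j$. View
$u$ as a scalar function in this principal series. Then $u(x)\neq0$,
since the Steinberg section is nonzero at $1$. By minimality of $x$, we
have $u(y)=0$ for all $y\in\mathbf W$ with $\ell(y)<\ell(x)$.

For any $u'\in\Ind_B^G(\xi)^J$, evaluating \eqref{eq:dominant} at the
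identity gives $(T_yu')(1)=q^{\ell(y)}u'(y)$ and
$(\mathbf z^hu')(1)=\zeta^hu'(1)$ for dominant $h$. Dominant monomials
and their inverses generate $\mathcal R$, so
$$
(QT_yu)(1)=q^{\ell(y)}Q(\zeta)\,u(y)
\qquad(Q\in\mathcal R,\ y\in\mathbf W).
$$
An element $H\in\mathcal R^{W_\mu}$ preserves the line, say
$Hu=\gamma u$. Repeated use of \eqref{eq:bern} gives
$$
T_xH=(xH)T_x+\sum_{\ell(y)<\ell(x)}Q_yT_y,\qquad Q_y\in\mathcal R.
$$
Apply both sides to $u$ and evaluate at $1$. The sum contributes nothing,
so $\gamma\,u(x)=(xH)(\zeta)\,u(x)$. Hence
$\gamma=(xH)(\zeta)=H(\mathbf z_0)$.
\end{proof}

\begin{theorem}[Formula on every Bruhat cell]\label{thm:main}
Let $\pi_{\lambda,\chi}$ and $\mathbf z_0$ be given by \eqref{eq:data},
and assume that the segments
$[\chi_a\nu^{-(\lambda_a-1)/2},\chi_a\nu^{(\lambda_a-1)/2}]$ are pairwise
unlinked. The $K_\mu$-fixed line of $\pi_{\lambda,\chi}$ has a unique
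Whittaker function $W_\mu^\circ$ with $W_\mu^\circ(1)=1$. For all
$f\in\mathbb Z^n$ and $w\in\mathbf W$,
$$
\boxed{
W_\mu^\circ(d_fw)=
\begin{cases}
\delta^{1/2}(d_f)\,q^{-\ell(w)}
\bigl(\mathcal P_\mu\mathscr D_w^{-1}\mathbf z^f\bigr)(\mathbf z_0),
&f\in\mathcal C_w^\mu,\\[2pt]
0,&f\notin\mathcal C_w^\mu.
\end{cases}}
$$
\end{theorem}

\begin{proof}
Since the segments are unlinked, $\pi_{\lambda,\chi}$ is irreducible and
generic \cite[Theorem~9.7]{zel}. For a nonzero Whittaker functional
$\Lambda$ and a generator $u$ of the fixed line, the function
$g\mapsto\Lambda(gu)$ is therefore nonzero. By
Proposition~\ref{prop:line}, Theorem~\ref{thm:eigen} applies to it. Its
value at $1$ is thus nonzero, and dividing by this value gives
$W_\mu^\circ$ and the formula. The formula determines $W_\mu^\circ$ on
all of $G$, which proves uniqueness.
\end{proof}

\begin{remark}[The removed hypothesis]
In \cite{kar}, the principal series with parameters
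$\mathbf z_0|_{C_b}$ are also required to be irreducible. This excludes,
for instance, the tempered representation $\St_3(1)\times1$ of
$\GL_4(F)$, for which $\mu=(2,1,1)$ and $\mathbf z_0=(q^{-1},1;1;q)$.
By the segment classification \cite{borel,zel}, Theorem~\ref{thm:main}
covers every irreducible generic Iwahori-spherical representation.
\end{remark}

\subsection{Hecke eigenfunctions and diagonal values}

This subsection is not needed for Theorem~\ref{thm:main}. For
$1\leq i\leq n$, let $\omega_i=(1^i,0^{n-i})$, and let $\mathbb T_i$ be
the Hecke operator of $K_\mu d_{\omega_i}K_\mu$, normalized by
$\operatorname{vol}(K_\mu)=1$. Write $\sigma_j$ for the $j$-th elementary
symmetric polynomial and $s_\alpha$ for the Schur Laurent polynomial. The
diagonal formula below, with $c_n=1$, is \cite[Theorem~1]{kar}.

\begin{corollary}[Diagonal values]\label{cor:diag}
Let $W\in\Ind_N^G(\psi)^{K_\mu}$ satisfy $W(1)=1$ and
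$\mathbb T_iW=q^{i(n-i)/2}c_iW$ for $1\leq i\leq n$. Put $c_0=1$. Then
every $c_{m_b}$ is nonzero, and \eqref{eq:main} holds for any
$\mathbf z_0$ with
$$
\sigma_j(\mathbf z_0|_{C_b})=c_{m_{b-1}+j}/c_{m_{b-1}}
\qquad(1\leq b\leq t,\ 1\leq j\leq\mu_b).
$$
In particular,
$W(d_f)=\delta^{1/2}(d_f)\prod_bs_{f|_{C_b}}(\mathbf z_0|_{C_b})$ for
dominant $f$, and $W(d_f)=0$ otherwise.
\end{corollary}

\begin{proof}
Take $V=\Ind_N^G(\psi)$, and let $\Lambda$ be evaluation at $1$. For
$i=m_{b-1}+j$ with $1\leq j\leq\mu_b$, put
$$
E_i=\sum_{\eta\in W_\mu\omega_i}\mathbf z^\eta
=z_1\cdots z_{m_{b-1}}\,\sigma_j(\mathbf z|_{C_b}).
$$
We show that $\mathbb T_i=q^{i(n-i)/2}E_i$ on $V^{K_\mu}$. Let $e$ be the
average over $K_\mu$, and let $u\in V^{K_\mu}$. If $s_k\in W_\mu$ and
$(\eta_k,\eta_{k+1})=(1,0)$, then \eqref{eq:bern} reads
$T_k\mathbf z^\eta=\mathbf z^{s_k\eta}T_k+(q-1)\mathbf z^\eta$. As
$eT_k=qe$ and $T_ku=qu$, this gives
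$e\mathbf z^{s_k\eta}u=q^{-1}e\mathbf z^\eta u$. Summing over the orbit
yields a Gaussian binomial coefficient:
$$
E_iu=eE_iu=\binom{\mu_b}{j}_{\!q^{-1}}e\mathbf z^{\omega_i}u
=q^{i(n-i)/2}\binom{\mu_b}{j}_{\!q^{-1}}e\,d_{\omega_i}u,
$$
where the last step is \eqref{eq:dominant}. On the other hand,
$\mathbb T_iu=D\,e\,d_{\omega_i}u$, where $D$ is the index in $K_\mu$ of
$K_\mu\cap d_{\omega_i}K_\mu d_{\omega_i}^{-1}$. This subgroup consists
of the elements whose upper right $i\times(n-i)$ corner vanishes modulo
$\mathfrak p$. Counting modulo $\mathfrak p$ in the Levi factor and in
the unipotent radical gives
$$
D=\binom{\mu_b}{j}_{\!q}\,q^{i(n-i)-j(\mu_b-j)}
=q^{i(n-i)}\binom{\mu_b}{j}_{\!q^{-1}},
$$
which proves the claim.

Hence $E_iW=c_iW$. Each $E_{m_b}$ is a monomial and so is invertible,
which forces $c_{m_b}\neq0$. The $E_i$ and the $E_{m_b}^{-1}$ generate
$\mathcal R^{W_\mu}$, and $E_i(\mathbf z_0)=c_i$. Thus
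Theorem~\ref{thm:eigen} applies. For $w=1$, the cone $\mathcal C_1^\mu$
is the dominant cone, and \eqref{eq:sym} with $H=\mathbf z^f$ is the
bialternant formula for the stated product of Schur polynomials.
\end{proof}

\end{document}
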